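\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Equilibrium Selection in Capacity Games\\ and Menu Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies suppliers with arbitrary costs who compete for a buyer's orders by quoting price schedules, and more generally the menu auctions of Bernheim and Whinston. These games have many equilibria, often inefficient, and the usual practice is to assume that bidders play the ``truthful'' ones. We show that a little private information on the buyer's side makes this selection. If her values for the finitely many plans carry private shocks of scale $\sigma$, with any positive log-concave joint density, then every pure equilibrium loses only $O(\sigma)$ of the optimal profit. For normal or mixed logit shocks, every limit of pure equilibrium payoffs as $\sigma\to0$ is a truthful equilibrium payoff. In capacity games the limit is unique and is the same for all these shock distributions: it is the point of the core that maximizes the product of the essential suppliers' profits. This is the Vickrey outcome when supply chain profit is submodular, and it determines the division of profit when submodularity fails. Under logit shocks a capacity game has exactly one pure equilibrium. Under mixed logit shocks, if the efficient plan is unique, the selected outcome is a limit of exact equilibria even when suppliers also have small private cost shocks.
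\end{abstract}

\section{Introduction}

A firm that needs capacity from several suppliers often invites each of them to name a price for every quantity, and then takes the best combination. Schedules of this kind can express setup costs and economies of scale, so one may hope that competition in schedules will coordinate the supply chain. \citet{ACS} (hereafter, ``ACS'') give a version of this conclusion. When the optimal supply chain profit is submodular in the set of suppliers, they construct equilibria in which the buyer's choice is efficient and each supplier earns his marginal contribution, as under the Vickrey--Clarke--Groves (VCG) mechanism. They leave open what happens without submodularity, and what happens with private costs.

There is a prior difficulty. Most points on a schedule are never chosen, so a supplier loses nothing by pricing them badly. If the efficient plan needs two suppliers, each can overprice his part because the other does. Inefficient equilibria therefore exist even with two suppliers and convex costs. The same difficulty runs through the theory of menu auctions. Since \citet{BW} it has usually been handled by restricting attention to \emph{truthful} equilibria, in which each bidder asks for a constant profit wherever he can. Even this restriction can leave a continuum of ways to divide the profit.

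We place no such restriction on the schedules. We suppose instead that suppliers are slightly unsure how the buyer values each plan, for example because her logistics and qualification costs are private. Every price then has some chance of being accepted and must be chosen optimally.

Our first contribution is to show that this forces efficiency. An isoperimetric inequality for the shocks implies that no markup on an optimal schedule, however rarely it is paid, can be much larger than the supplier's expected profit. It follows that every pure equilibrium is nearly efficient (Theorem~\ref{th:eff}). Nothing is assumed about costs or about complementarities between suppliers.

Our second and main contribution is to identify the limit as the shocks vanish (Theorem~\ref{th:sel}). In any finite menu auction, only truthful equilibrium payoffs survive. In a capacity game exactly one survives:
\[
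\pi^*=\arg\max\Big\{\prod_{i\in N^*}\pi_i:\ \pi\ge0,\ \sum_{i\notin S}\pi_i\le\Pi^*(N)-\Pi^*(S)\ \text{ for all }S\subseteq N\Big\}.
\]
Here $\Pi^*(S)$ is the best supply chain profit attainable with the suppliers in $S$, and $N^*$ is the set of suppliers with a positive marginal contribution. The limit is the same for all normal shocks, whatever their nonsingular covariance, and for all mixed logit shocks.

Both theorems use only first-order conditions, and we show that these always have a solution. We also establish the existence of exact equilibria. We do so for logit shocks at every noise level (Theorem~\ref{th:logit}), and for small mixed logit shocks in capacity games with a unique efficient plan, where we allow private costs as well (Theorem~\ref{th:priv}).

Section~\ref{s:lit} reviews earlier work and Section~\ref{s:model} describes the model. The general results are in Section~\ref{s:eq}, and Section~\ref{s:app} develops them for capacity games. Section~\ref{s:noise} verifies our assumptions on the shocks and shows that they cannot simply be dropped. Section~\ref{s:conc} concludes. The proofs are in the appendix.

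\section{Literature review}\label{s:lit}

\citet{MS} show that competition in linear option contracts can be inefficient, and ACS recover an efficient equilibrium by admitting function bids. Their game belongs to the family introduced by \citet{BW}, which includes split award auctions \citep{AY}, first-price package auctions \citep{AM} and models of lobbying \citep{GH}. Bernheim and Whinston prove that truthful equilibria are efficient, characterize their payoffs, and defend them by coalition-proofness. \citet{LL} and \citet{BV} study when those payoffs are the marginal contributions. \citet{KP} argue that inefficient equilibria are plausible as well.

The closest papers to ours seek a justification for truthful outcomes that does not rely on coalitions. \citet{MSt09} ask whether a small amount of private information refines the payoffs in a public good model with smooth schedules and a one-dimensional type. The answer depends on the type distribution and on restrictions imposed on offers that are never taken. With private information of this kind a large set of equilibria remains \citep{MSt24}. Our shocks have full dimension, so every offer is sometimes taken. \citet{MM} introduce test-set equilibrium and obtain core payoffs in menu auctions. Their supplement shows that this conclusion does not extend to package auctions, where a bidder prices only his own part of the allocation. Our results cover both formats, reach the bidder-optimal frontier of the core, and give a single point in capacity games.

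The use of uncertainty to discipline a schedule is the central idea of \citet{KM}. The use of vanishing noise to divide a surplus is due to \citet{Nash}; see also \citet{Carlsson}. Nash's smoothed demand game with transferable utility is essentially our model with two plans, one using all suppliers and one using none. Maximizing a Nash product over the core is the coalitional Nash bargaining solution of \citet{CJ}, who derive it from a dynamic bargaining game. \citet{Nieva} obtains it in a dynamic producer game with smoothed demands. Our $\pi^*$ is this solution with no weight on the buyer or on inessential suppliers, and here it arises from one round of sealed bids.

Finally, we borrow from discrete choice models of price competition. Log-concavity was used there by \citet{CN}. The optimality of a constant markup under logit demand, which underlies Theorem~\ref{th:logit}, is well known \citep[see][]{NS}.

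\section{Model setup}\label{s:model}

There is a buyer and a set $N=\{1,\dots,n\}$ of suppliers. The buyer chooses a \emph{plan} from a finite set $A$ with $|A|\ge2$.

In a \emph{capacity game} a plan $a=(a_1,\dots,a_n)$ lists the amounts reserved, $A$ contains the zero plan, and each supplier is used in some plan. Supplier $i$ has an arbitrary reservation cost $C_i(a_i)\ge0$ with $C_i(0)=0$. As in the equilibria of ACS, execution is priced at cost, and $V(a)$ is the buyer's expected revenue net of execution payments. The function $V$ is arbitrary, so it can reflect a spot market or the buyer's own pricing decisions. The supply chain profit is $\Pi(a)=V(a)-\sum_iC_i(a_i)$. Each supplier quotes a price for every positive quantity, and we write $m_i(a)$ for his \emph{markup}, that is, price less cost.

Our arguments apply to a wider class of games. A \emph{menu auction} consists of a function $\Pi:A\to\R$ and, for each supplier $i$, a partition of $A$ into $k_i$ \emph{cells} and a cap $g_i:A\to[0,\infty]$. The cap is constant on cells and has minimum zero, and there is a plan $a^0$ at which all caps are finite. Supplier $i$ chooses a finite markup function $m_i$, constant on his cells, with
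\[
0\le m_i(a)\le g_i(a)\qquad\text{for all }a\in A.
\]
In a capacity game the plans with $a_i=0$ form one cell, on which $g_i=0$, and $g_i=\infty$ elsewhere. The other cells correspond to the positive values of $a_i$, or are finer if prices may depend on orders placed with rivals. In the model of \citet{BW} the cells are singletons, $g_i$ is bidder $i$'s gross payoff normalized to have minimum zero, and $g_i-m_i$ is the payment he offers.

The suppliers bid simultaneously. The buyer privately observes a random vector $\eps\in\R^A$ and chooses the plan that maximizes
\[
u_a+\sigma\eps_a,\qquad\text{where }u_a=\Pi(a)-\sum_{i\in N}m_i(a)\text{ and }\sigma>0.
\]
If $q_a$ is the probability that she chooses $a$, supplier $i$ earns $\pi_i=\sum_aq_am_i(a)$. Unless we say otherwise, an equilibrium is a Nash equilibrium in pure strategies. Let $\Pi^*=\max_a\Pi(a)$, and let $A^*$ be the set of \emph{efficient} plans, which attain this maximum.

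\begin{example}\label{ex:split}
Demand is two units, each worth $10$. Each of two suppliers can provide one unit at a cost of $1$ or two units at a total cost of $6$. Splitting the order gives a supply chain profit of $18$, and sole sourcing gives $14$. Costs are convex and the optimal profit is submodular. With $\sigma=0$, ACS obtain an efficient equilibrium in which each supplier earns $4$. But it is also an equilibrium for both to quote $6$ for any positive quantity. The buyer then uses one supplier and keeps $14$, and neither supplier can match this at a profit. \ $\Box$
\end{example}

We maintain the following assumption throughout.

\begin{assumption}[Full Support]\label{a:dens}
The vector $\eps$ has a continuous density $\rho$ with $0<\rho(x)\le c_1e^{-c_2|x|}$ for some constants $c_1,c_2>0$.
\end{assumption}

For $x\in\R^A$, let $Q_a(x)$ be the probability that $a$ maximizes $x_a+\eps_a$. For $a\ne b$ the rate of substitution between the two plans is
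\begin{equation}\label{e:h}
h_{ab}(x)=-\frac{\partial Q_a}{\partial x_b}=\int_{F_{ab}}\rho(v-x)\,dv,\qquad F_{ab}=\{v\in\R^A:v_a=v_b=\max_cv_c\},
\end{equation}
where the integral is over the coordinates other than $v_b$. It is continuous and symmetric in $a$ and $b$, and $\partial Q_a/\partial x_a=\sum_{b\ne a}h_{ab}$. At a profile of bids we have $q_a=Q_a(u/\sigma)>0$, and we put $H_{ab}=h_{ab}(u/\sigma)/\sigma$. For $U\subseteq A$ we write $q(U)=\sum_{a\in U}q_a$ and $U^c=A\setminus U$.

The shocks are \emph{logit} if their coordinates are independent standard Gumbel variables. They are \emph{mixed logit} if they are the sum of a logit vector and an independent vector $\xi$ with $\E e^{t|\xi|}<\infty$ for all $t$. For example, $\xi$ may be normal, or may have any bounded distribution. Up to scale, mixed logit laws are therefore weakly dense among all shock laws \citep[compare][]{MT}.

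\section{Best responses and equilibrium selection}\label{s:eq}

If supplier $i$ raises his markup uniformly on a union $U$ of his cells, his profit changes at the rate
\begin{equation}\label{e:D}
D_i(U)=q(U)-\sum_{a\in U,\ b\notin U}H_{ab}\big(m_i(a)-m_i(b)\big).
\end{equation}
This rate is additive over cells. It is positive on any cell where $m_i$ is smallest, so nothing was lost by excluding negative markups. Call a profile \emph{stationary} if, for every supplier $i$ and each of his cells $U$,
\[
D_i(U)\ge0,\quad\text{with equality if }m_i<g_i\text{ on }U.
\]
Every equilibrium is stationary. Our first two theorems hold for all stationary profiles, so they also cover suppliers who only test small price changes.

The next assumption says that no group of plans is insulated from competition with the rest. It holds for every log-concave density, as we show in Section~\ref{s:noise}.

\begin{assumption}[Isoperimetry]\label{a:iso}
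There is $\kappa>0$ such that, for all $x\in\R^A$ and $U\subseteq A$,
\[
\sum_{a\in U,\ b\notin U}h_{ab}(x)\ \ge\ \kappa\sum_{a\in U}Q_a(x)\sum_{b\notin U}Q_b(x).
\]
\end{assumption}

\begin{theorem}[Coordination]\label{th:eff}
Under Assumption~\ref{a:iso}, every menu auction has a stationary profile for every $\sigma>0$. At every stationary profile, and hence at every equilibrium:
\begin{enumerate}
\item[(a)] $\max_am_i(a)\le\pi_i+(k_i-1)\sigma/\kappa$ for each supplier $i$;
\item[(b)] the plan $\hat a$ chosen by the buyer satisfies
\[
\E\big[\Pi(\hat a)+\sigma\eps_{\hat a}\big]\ \ge\ \E\max_{a\in A}\big[\Pi(a)+\sigma\eps_a\big]-\frac{\sigma}{\kappa}\sum_{i\in N}(k_i-1).
\]
\end{enumerate}
\end{theorem}

The benchmark in (b) is a planner who observes the buyer's shocks. The reason for (a) is as follows. Suppose a supplier's markups on some rarely chosen plans are well above his other markups. A small discount on those plans costs him an amount proportional to their probability. By isoperimetry it also attracts business in proportion to that probability, at a rate of order $1/\sigma$. The probability cancels, however small it is, and the discount pays.

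To describe the division of profit, define the \emph{core}
\begin{equation}\label{e:core}
\mathcal K=\Big\{\pi\in\R^N_+:\ \sum_{i\in N}\big(\pi_i-g_i(a)\big)^+\le\Pi^*-\Pi(a)\ \text{ for all }a\in A\Big\}.
\end{equation}
\citet[Theorem~2]{BW} show that in their model the truthful equilibrium payoffs are exactly the Pareto maximal points of $\mathcal K$.

In a capacity game, let $\Pi^*(S)$ be the largest value of $\Pi$ over plans that use only suppliers in $S$. Then $\mathcal K$ consists of the $\pi\ge0$ with $\sum_{i\notin S}\pi_i\le\Pi^*(N)-\Pi^*(S)$ for all $S\subseteq N$. Let $N^*$ be the set of \emph{essential} suppliers, those with $\Pi^*(N)>\Pi^*(N\setminus\{i\})$. The core is compact and convex, its points vanish outside $N^*$, and it contains a point that is positive on $N^*$. Hence $\prod_{i\in N^*}\pi_i$ has a unique maximizer $\pi^*$ on $\mathcal K$.

We need one more property of the shocks: a buyer who is on the point of abandoning one unlikely plan seldom switches to another unlikely plan. It holds for normal and for mixed logit shocks.

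\begin{assumption}[Tail Independence]\label{a:ind}
For all $b\ne c$, the ratio $h_{bc}(x)/(Q_b(x)+Q_c(x))$ tends to zero, uniformly in $x$, as $Q_b(x)+Q_c(x)\to0$.
\end{assumption}

\begin{theorem}[Selection]\label{th:sel}
Suppose Assumptions~\ref{a:iso} and~\ref{a:ind} hold. In any menu auction, take any sequence of stationary profiles with $\sigma\to0$.
\begin{enumerate}
\item[(a)] The buyer chooses an efficient plan with probability $1-O(\sigma)$, and every limit point of the suppliers' profits is a Pareto maximal point of $\mathcal K$.
\item[(b)] In a capacity game the suppliers' profits converge to $\pi^*$, and the buyer's profit converges to $\Pi^*-\sum_i\pi_i^*$.
\end{enumerate}
\end{theorem}

The product in (b) has a simple origin. Let $\lambda_b$ be the limiting rate at which the buyer leaves the efficient plans for plan $b$. An essential supplier who raises his price gains at rate one, and loses his whole profit whenever the buyer moves to a plan without him. Thus $1/\pi_i=\sum_{b:\,b_i=0}\lambda_b$. The proof shows that $\lambda_b$ is positive only if the core constraint of $b$ is tight. The substitution rates are therefore Lagrange multipliers for maximizing $\sum_{i\in N^*}\log\pi_i$ over $\mathcal K$, and no other feature of the shocks matters.

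For logit shocks the game can be solved at every noise level.

\begin{theorem}[Logit Equilibrium]\label{th:logit}
Let the shocks be logit and let $\sigma>0$.
\begin{enumerate}
\item[(a)] Every menu auction has an equilibrium. A profile is an equilibrium if and only if $m_i=\min(g_i,\pi_i+\sigma)$ for all $i$. The loss in Theorem~\ref{th:eff}(b) is then at most $n\sigma$.
\item[(b)] A capacity game has exactly one equilibrium. Supplier $i$ bids his cost plus a lump sum $f_i$, where $f$ maximizes the strictly concave function
\[
\Phi(f)=\sum_{i\in N}\log f_i-\log\sum_{a\in A}\exp\Big(\frac{\Pi(a)+\sum_{i:\,a_i=0}f_i}{\sigma}\Big).
\]
\end{enumerate}
\end{theorem}

Here the truthful form of the bids is a conclusion, and the loss bound does not depend on the number of plans.

\section{Application to capacity games}\label{s:app}

We first ask when the selected profits are the VCG profits $\pi_i^V=\Pi^*(N)-\Pi^*(N\setminus\{i\})$.

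\begin{corollary}[VCG Outcome]\label{c:vcg}
In a capacity game, $\pi^*=\pi^V$ if and only if $\pi^V\in\mathcal K$. This holds whenever $\Pi^*(S)$ is submodular in $S$.
\end{corollary}

Next we let the suppliers have private information too. Define the \emph{dispersion} of a Bayes--Nash equilibrium, pure or mixed, as the supremum of the difference between two prices that the same supplier may quote for the same plan.

Suppose the cost of supplier $i$ is $C_i(a_i)+\sigma\theta_i(a_i)$. His private type $\theta_i$ has finitely many possible values, each a function with $\theta_i(0)=0$. The types are independent of each other and of $\eps$.

\begin{theorem}[Private Costs]\label{th:priv}
Consider a capacity game with these costs and with mixed logit shocks.
\begin{enumerate}
\item[(a)] Along any sequence of Bayes--Nash equilibria with $\sigma\to0$ and dispersion $O(\sigma)$, the buyer's plan lies in $A^*$ with probability $1-O(\sigma)$, and the suppliers' expected profits converge to $\pi^*$.
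\item[(b)] If the efficient plan is unique, then for all small $\sigma$ there is a pure Bayes--Nash equilibrium with dispersion $O(\sigma)$. In particular, a pure Nash equilibrium exists when costs are known.
\end{enumerate}
\end{theorem}

The condition on dispersion says that bids vary on the same scale as costs. The efficiency conclusion needs much less: for small $\sigma$, any substantial loss must come from substantial dispersion.

\begin{proposition}[Dispersion Bound]\label{p:disp}
Consider a capacity game under Assumption~\ref{a:iso}, with $\sigma\le1/2$. Let each supplier observe a private signal that determines his nonnegative costs. The signals may be arbitrarily correlated with each other, but are independent of $\eps$. In any Bayes--Nash equilibrium with dispersion $\delta$, the expected loss relative to a fully informed planner is $O(\delta+\sigma\log(1/\sigma))$. The constant depends only on $n$, $A$, $V$ and the law of $\eps$.
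\end{proposition}

\subsubsection*{Comparison with ACS}

Under submodularity, ACS show that the VCG outcome is one equilibrium outcome. Theorem~\ref{th:sel} and Corollary~\ref{c:vcg} show that it is the only one that can survive our perturbation. In Example~\ref{ex:split}, sole sourcing disappears and each supplier's profit tends to $4$. Without submodularity we still obtain a single prediction.

\begin{example}[Example 4 in ACS]
Ten units are demanded at a price of $20$, and we take quantities to be integers. Suppliers 1 and 2 can each provide five units at no cost. Supplier 3 can provide $t\le10$ units at a cost of $10t-t^2/2$. The core is given by $\pi_3=0$, $0\le\pi_1,\pi_2\le37.5$ and $\pi_1+\pi_2\le50$. Its maximal points form the segment from $(12.5,37.5,0)$ to $(37.5,12.5,0)$. Theorem~\ref{th:sel} selects $(25,25,0)$, which is the particular equilibrium that ACS exhibit. \ $\Box$
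\end{example}

\begin{example}\label{ex:three}
There are three suppliers and four plans, $a=(1,1,1)$, $b=(1,0,0)$, $c=(0,0,1)$ and $0$, with supply chain profits $3$, $2$, $2$ and $0$. The relevant core constraints are $\pi_1+\pi_2\le1$ and $\pi_2+\pi_3\le1$, so $\pi^*=(2/3,1/3,2/3)$. All three marginal contributions equal $1$, but supplier 2 earns less because both of the buyer's main alternatives exclude him. \ $\Box$
\end{example}

\section{Discussion of the assumptions on shocks}\label{s:noise}

\subsection{Cases where the assumptions hold}

\begin{proposition}[Admissible Shocks]\label{p:noise}
\leavevmode
\begin{enumerate}
\item[(a)] Every positive log-concave density on $\R^A$ satisfies Assumptions~\ref{a:dens} and~\ref{a:iso}, with $1/\kappa=c_0\,\tau\sqrt{\log|A|}$. Here $c_0$ is an absolute constant and $\tau$ is the largest standard deviation of a difference $\eps_a-\eps_b$.
\item[(b)] Normal shocks with any nonsingular covariance matrix, and all mixed logit shocks, satisfy Assumptions~\ref{a:dens}--\ref{a:ind}.
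\end{enumerate}
\end{proposition}

\subsection{Cases where selection fails}

Bounded shocks do not force efficiency: if the efficient plan needs two suppliers and both ask far too much, neither gains by moving alone. Full support is not enough either, when the tails are heavy.

\begin{example}
There are three suppliers and two plans, $0$ and $(1,1,1)$, with profits $0$ and $1$. Suppose the shock to $(1,1,1)$ exceeds the shock to $0$ by more than $x\ge0$ with probability $(1+x)^{-2}/2$. Let $\sigma\le1/2$. If two suppliers each ask for $1-\sigma$, the third earns $\sigma^2m/(2(m+1-\sigma)^2)$ from a markup $m$, which is largest at $m=1-\sigma$. So this is an equilibrium, and its probability of trade tends to zero with $\sigma$. \ $\Box$
\end{example}

Assumption~\ref{a:ind} cannot be removed from Theorem~\ref{th:sel}(b).

\begin{example}
In Example~\ref{ex:three}, take nested logit shocks with nest $\{b,c\}$ and nesting parameter $1/3$. Write $P=q_b+q_c$, $r_b=q_b/P$ and $r_c=q_c/P$. Then $h_{bc}=q_bq_c+2Pr_br_c$, and every other rate is the product of the two choice probabilities. Assumptions~\ref{a:dens} and~\ref{a:iso} hold, so $P=O(\sigma)$ at stationary profiles. Pass to a subsequence on which $P/\sigma\to\Lambda$ and the profits and $r_b,r_c$ converge. The limiting profits total at most $2$, so the zero plan has exponentially small probability. The first-order conditions tend to
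\[
1=\pi_1\Lambda r_c(1+2r_b)=\pi_2\Lambda=\pi_3\Lambda r_b(1+2r_c).
\]
Thus $q_b$ and $q_c$ are both of exact order $\sigma$, which requires $b$ and $c$ to tie with $a$ in the limit: $\pi_2+\pi_3=\pi_1+\pi_2=1$. It follows that $r_b=r_c=1/2$, and the profits tend to $(1/2,1/2,1/2)\ne\pi^*$. \ $\Box$
\end{example}

\section{Discussion and conclusions}\label{s:conc}

We have shown that competition in price schedules coordinates a supply chain in every pure equilibrium, up to a small loss, once suppliers are slightly unsure of the buyer's preferences. Convexity and submodularity play no part in this. Submodularity matters for the division of profit, where it ensures that the selected point of the core is the VCG point. For general menu auctions, the same argument derives truthful equilibrium payoffs from individual optimization alone.

The results have limits. The set of plans is finite, the general bound in Theorem~\ref{th:eff} grows with the number of prices quoted, and execution is priced at cost. For purely normal shocks we have proved that stationary profiles exist, but not that they are equilibria; our exact existence results are for logit and mixed logit shocks. We make no selection claim for equilibria in which suppliers randomize over widely different bids. Finally, with large private cost differences, Proposition~\ref{p:disp} bounds the loss by the dispersion of bids but does not bound the dispersion itself. Finding conditions on costs that do so is a natural next step.

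\newpage
\renewcommand{\thesection}{A}\setcounter{subsection}{0}
\setcounter{equation}{0}\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix}

\subsection{Some definitions and estimates}

Every $v$ with $v_b=\max_cv_c$ satisfies $|v-x|\ge(\max_cx_c-x_b)/2$. So Assumption~\ref{a:dens} and \eqref{e:h} give constants $c_3,c_4>0$ with
\begin{equation}\label{e:far}
Q_b(x)+h_{ab}(x)\le c_3\exp\big(-c_4(\max_cx_c-x_b)\big).
\end{equation}
They also give $\bar e:=\E[\max_a\eps_a-\min_a\eps_a]<\infty$.

To cover private costs later, we allow some slack in the first-order conditions. For $\eta\ge0$, call a profile \emph{$\eta$-stationary} if, for every $i$ and every union $U$ of his cells,
\begin{align}
D_i(U)&\ge-\eta\,q(U)q(U^c),\label{e:low}\\
D_i(U)&\le\eta\,q(U)q(U^c)\quad\text{if }m_i<g_i\text{ throughout }U.\label{e:up}
\end{align}
Stationary profiles are $0$-stationary. Write $M_i=\max_am_i(a)$.

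\begin{lemma}\label{l:basic}
Under Assumption~\ref{a:iso}, any profile satisfying \eqref{e:low} has
\begin{gather}
M_i-\pi_i\le(1+\eta)(k_i-1)\sigma/\kappa\quad\text{for all }i,\label{e:flat}\\
\sum_i\big(\pi_i-m_i(b)\big)+\sum_aq_a\big(\Pi^*-\Pi(a)\big)\le\Pi^*-\Pi(b)+\sigma\bar e\quad\text{for all }b,\label{e:rev}\\
\sum_i\pi_i\le\Pi^*-\Pi(a^0)+\sum_ig_i(a^0)+\sigma\bar e.\label{e:bdd}
\end{gather}
Moreover $q(A\setminus A^*)=O(\sigma)$, and $m_i(a)=\pi_i+O(\sigma)$ for all $i$ and all $a\in A^*$.
\end{lemma}

\begin{proof}
Let $\ell_1<\dots<\ell_p$ be the values of $m_i$, so that $p\le k_i$. For $j<p$ put $U_j=\{a:m_i(a)>\ell_j\}$. By Assumption~\ref{a:iso}, \eqref{e:D} and \eqref{e:low},
\[
(\ell_{j+1}-\ell_j)\frac{\kappa}{\sigma}\,q(U_j)q(U_j^c)\le\sum_{a\in U_j,\ b\notin U_j}H_{ab}\big(m_i(a)-m_i(b)\big)\le(1+\eta)q(U_j).
\]
Divide by $q(U_j)>0$ and sum over $j$. Since $\sum_{j<p}(\ell_{j+1}-\ell_j)q(U_j^c)=M_i-\pi_i$, this proves \eqref{e:flat}.

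The chosen plan satisfies $u_b\le u_{\hat a}+\sigma(\max\eps-\min\eps)$. Taking expectations gives \eqref{e:rev}, and $b=a^0$ gives \eqref{e:bdd}. Now take $b\in A^*$ in \eqref{e:rev}. The right side is $O(\sigma)$, and by \eqref{e:flat} every term on the left is at least $-O(\sigma)$. Hence every term is $O(\sigma)$ in absolute value, which proves the last two claims.
\end{proof}

We also use the following form of the theorem of \citet{HS}. If each player has a nonempty compact convex strategy set in a Euclidean space and a continuously differentiable payoff, there is a profile at which no player has a feasible direction with positive derivative.

\subsection{Proof of Theorem~\ref{th:eff}}

Part (a) is \eqref{e:flat} with $\eta=0$. For (b), let $\hat b$ maximize $\Pi(b)+\sigma\eps_b$. The buyer prefers $\hat a$ to $\hat b$, so
\[
\Pi(\hat b)+\sigma\eps_{\hat b}-\Pi(\hat a)-\sigma\eps_{\hat a}\le\sum_i\big(m_i(\hat b)-m_i(\hat a)\big)\le\sum_i\big(M_i-m_i(\hat a)\big).
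\]
The expected loss is thus at most $\sum_i(M_i-\pi_i)$, and (a) applies.

For existence, replace each $g_i$ by $\min(g_i,L)$ and apply the Hartman--Stampacchia theorem. Since $D_i>0$ on any cell with zero markup, the resulting profile is stationary for the new caps. By \eqref{e:flat} and \eqref{e:bdd}, its markups are bounded independently of $L$. For large $L$ no markup equals $L$, so the profile is stationary for the original caps.

\subsection{Proof of Theorem~\ref{th:sel}}

We prove the theorem for $\eta$-stationary profiles with $\eta$ fixed. The shocks enter only through $\kappa$, $\bar e$, \eqref{e:far} and Assumption~\ref{a:ind}. Their law may therefore vary with $\sigma$, provided that these bounds are uniform.

By Lemma~\ref{l:basic}, $q(A\setminus A^*)=O(\sigma)$ and the markups are bounded. Pass to a subsequence on which $m_i\to\bar m_i$ and $\pi_i\to\bar\pi_i$. The lemma gives
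\[
\bar m_i\le\min(g_i,\bar\pi_i)\ \text{ on }A,\qquad\bar m_i=\bar\pi_i\ \text{ on }A^*.
\]
Letting $\sigma\to0$ in \eqref{e:rev} now shows that $\bar\pi\in\mathcal K$. Put $\bar u_b=\Pi(b)-\sum_i\bar m_i(b)$ and $u^*=\Pi^*-\sum_i\bar\pi_i$. Then $\bar u=u^*$ on $A^*$, and \eqref{e:rev} gives $\bar u\le u^*$ everywhere.

\medskip\noindent\emph{Step 1: the rates of substitution.}
For distinct $b,c\notin A^*$, Assumption~\ref{a:ind} gives $\sigma H_{bc}=o(q_b+q_c)=o(\sigma)$. Thus
\begin{equation}\label{e:bc}
H_{bc}\to0\qquad(b,c\notin A^*).
\end{equation}
Next let $a\in A^*$ and $b\notin A^*$. If $\bar u_b<u^*$, then $H_{ab}\to0$ by \eqref{e:far}. If $\bar u_b=u^*$, then since $\Pi(b)<\Pi^*$, some supplier has $\bar m_i(b)<\bar\pi_i$. Apply \eqref{e:low} to $U=\{c:\bar m_i(c)=\bar\pi_i\}$, which contains $a$ but not $b$. All markup differences in \eqref{e:D} eventually exceed a positive constant, so $H_{ab}$ is bounded. Along a further subsequence we can therefore define
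\[
\lambda_b=\lim\sum_{a\in A^*}H_{ab}\in[0,\infty)\qquad(b\notin A^*),
\]
and $\lambda_b>0$ implies $\bar u_b=u^*$.

\medskip\noindent\emph{Step 2: the relevant alternatives are priced truthfully.}
We claim that $\lambda_b>0$ implies $\bar m_i(b)=\min(g_i(b),\bar\pi_i)$ for every $i$. Suppose instead that $\bar m_i(b)$ is smaller, and let $U$ be the cell of $i$ containing $b$. Then $U$ does not meet $A^*$, so $q(U)\to0$. Eventually $m_i<g_i$ on $U$, so \eqref{e:low} and \eqref{e:up} give $D_i(U)\to0$. But \eqref{e:D} and \eqref{e:bc} give
\[
D_i(U)\to\big(\bar\pi_i-\bar m_i(b)\big)\sum_{c\in U}\lambda_c>0.
\]
This proves the claim. Combining it with $\bar u_b=u^*$, we obtain
\begin{equation}\label{e:cs}
\lambda_b>0\quad\Longrightarrow\quad\sum_i\big(\bar\pi_i-g_i(b)\big)^+=\Pi^*-\Pi(b).
\end{equation}

\medskip\noindent\emph{Step 3: the first-order condition on the efficient plans.}
Suppose $\bar\pi_i<g_i(a)$ for all $a\in A^*$. Let $U$ be the union of the cells of $i$ that meet $A^*$. Then $q(U^c)\to0$ and eventually $m_i<g_i$ on $U$, so $D_i(U)\to0$. By \eqref{e:D} and \eqref{e:bc}, this says that $1=\sum_{b\notin U}\lambda_b(\bar\pi_i-\bar m_i(b))$. Using Step 2, and the fact that $g_i>\bar\pi_i$ on $U$, we get
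\begin{equation}\label{e:kkt}
1=\sum_{b\notin A^*}\lambda_b\big(\bar\pi_i-g_i(b)\big)^+.
\end{equation}

\medskip\noindent\emph{Step 4: part (a).}
For each $i$ there is a plan $b$ with $g_i(b)\le\bar\pi_i$ whose constraint in \eqref{e:core} is tight at $\bar\pi$. Indeed, if the hypothesis of Step 3 fails, an efficient plan has this property. If it holds, \eqref{e:kkt} and \eqref{e:cs} supply such a plan. Any $\pi\ge\bar\pi$ with $\pi_i>\bar\pi_i$ violates that constraint. Hence $\bar\pi$ is Pareto maximal in $\mathcal K$.

\medskip\noindent\emph{Step 5: part (b).}
In a capacity game each $i\in N^*$ is used in every efficient plan, so Step 3 applies to him. Equation \eqref{e:kkt} shows that $\bar\pi_i>0$ and $1/\bar\pi_i=\sum_{b:\,b_i=0}\lambda_b$. Every $\pi\in\mathcal K$ vanishes outside $N^*$, so
\[
\sum_{i\in N^*}\frac{\pi_i}{\bar\pi_i}=\sum_{b\notin A^*}\lambda_b\sum_{i:\,b_i=0}\pi_i\le\sum_{b\notin A^*}\lambda_b\big(\Pi^*-\Pi(b)\big)=\sum_{b\notin A^*}\lambda_b\sum_{i:\,b_i=0}\bar\pi_i=|N^*|,
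\]
where we used \eqref{e:cs}. The inequality of arithmetic and geometric means gives $\prod_{N^*}\pi_i\le\prod_{N^*}\bar\pi_i$, so $\bar\pi=\pi^*$. (If $N^*$ is empty then $\mathcal K=\{0\}$.) Every subsequence has a further subsequence with this limit, so the whole sequence converges. Total profit tends to $\Pi^*$, which gives the buyer's profit.

\subsection{Proof of Theorem~\ref{th:logit}}

(a) With logit shocks, $q_a$ is proportional to $e^{u_a/\sigma}$ and $H_{ab}=q_aq_b/\sigma$. Assumption~\ref{a:iso} holds with $\kappa=1$. On a cell $U$ with markup $m_i(U)$,
\[
D_i(U)=q(U)\big(1-(m_i(U)-\pi_i)/\sigma\big).
\]
A profile is therefore stationary exactly when $m_i=\min(g_i,\pi_i+\sigma)$ for all $i$.

Fix such a profile. If supplier $i$ switches to $m_i'$, cell $U$ is chosen with probability proportional to $\alpha_Ue^{-m_i'(U)/\sigma}$, where $\alpha_U>0$ depends only on the other bids. The function $y\mapsto e^{-y/\sigma}(y-\pi_i)$ is maximized over $0\le y\le g_i(U)$ at $y=m_i(U)$. Hence
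\[
\sum_U\alpha_Ue^{-m_i'(U)/\sigma}\big(m_i'(U)-\pi_i\big)\le\sum_U\alpha_Ue^{-m_i(U)/\sigma}\big(m_i(U)-\pi_i\big)=0,
\]
so the deviation earns at most $\pi_i$. Thus stationary profiles are equilibria, and one exists by Theorem~\ref{th:eff}. The loss is at most $\sum_i(M_i-\pi_i)\le n\sigma$.

(b) By (a), the equilibria are the lump sum bids with $f_i=\pi_i+\sigma$. As $\pi_i=f_i(1-q(\{a:a_i=0\}))$, this condition reads $f_i\,q(\{a:a_i=0\})=\sigma$, which is $\partial\Phi/\partial f_i=0$. The logarithm of a sum of exponentials of affine functions is convex. So $\Phi$ is strictly concave and has at most one critical point.

\subsection{Proof of Corollary~\ref{c:vcg}}

The constraints for $S=N\setminus\{i\}$ give $\pi\le\pi^V$ on $\mathcal K$, which proves the equivalence. Under submodularity, add the suppliers outside $S$ to $S$ one at a time. Supplier $i$ adds at least $\pi_i^V$, so $\sum_{i\notin S}\pi_i^V\le\Pi^*(N)-\Pi^*(S)$. This last inequality is Lemma~1 of ACS.

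\subsection{Proof of Proposition~\ref{p:noise}}

(a) A positive log-concave density is continuous and has an exponential bound, so Assumption~\ref{a:dens} holds. \citet{Klartag} proves that a log-concave probability measure $\nu$ on $\R^d$, $d\ge2$, with mean zero and identity covariance satisfies
\[
\liminf_{t\downarrow0}\frac{\nu(B_t)-\nu(B)}{t}\ge\frac{\min(\nu(B),1-\nu(B))}{c_0\sqrt{\log d}}
\]
for every Borel set $B$, where $B_t$ is the $t$-neighborhood of $B$.

Apply this to the law of $\Sigma^{-1/2}(\eps-\E\eps)$, where $\Sigma$ is the covariance of $\eps$. Let $B$ be the set on which some plan in $U$ maximizes $x+\eps$. A move of length $t$ changes each $\eps_a-\eps_b$ by at most $\tau t$. Hence $\nu(B_t)\le\sum_{a\in U}Q_a(x+\tau t\mathbf 1_U)$, and the left side above is at most $\tau\sum_{a\in U,b\notin U}h_{ab}(x)$. This gives Assumption~\ref{a:iso}.

(b) For normal shocks only Assumption~\ref{a:ind} remains, and we may take the mean to be zero. With $e_a$ denoting unit vectors, let
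\[
Y=\{\pm e_b,\pm e_c\}\cup\{e_b\pm e_a:a\ne b,c\}.
\]
If $v\in F_{bc}$, $y\in Y$ and $t>0$, then $b$ or $c$ maximizes $v+ty$. The map $(v,t)\mapsto v+ty$ is injective, with Jacobian $|y_b-y_c|=1$. Therefore
\[
|Y|\big(Q_b(x)+Q_c(x)\big)\ge\int_{F_{bc}}\sum_{y\in Y}\int_0^1\rho(v-x+ty)\,dt\,dv.
\]
The nonnegative combinations of $Y$ fill $\R^A$. So there is $c_5>0$ such that each $z$ has some $y\in Y$ with $\langle\Sigma^{-1}z,y\rangle\le-c_5|z|$. For this $y$ and $0\le t\le1$ we have $\rho(z+ty)\ge\rho(z)e^{c_5t|z|-c_6}$, with $c_6$ a constant. Writing $d$ for the distance from $x$ to $F_{bc}$, we get
\[
|Y|\big(Q_b(x)+Q_c(x)\big)\ge h_{bc}(x)\int_0^1e^{c_5td-c_6}\,dt.
\]
For $v\in F_{bc}$, plan $b$ is best throughout the cone $v+\{y:y_b=\max_ay_a\}$. So $Q_b(x)$ is bounded away from zero when $d$ is bounded. Hence $Q_b+Q_c\to0$ forces $d\to\infty$, and Assumption~\ref{a:ind} follows.

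For mixed logit shocks, the logit density is positive, continuous and exponentially bounded, and convolution with the law of $\xi$ preserves these properties. Let $s_a$, proportional to $e^{x_a+\xi_a}$, be the choice probabilities given $\xi$. Then $Q_a=\E s_a$ and $h_{ab}=\E[s_as_b]$. With $Z=\max\xi-\min\xi$, each $s_a$ lies within a factor $e^Z$ of its value at $\xi=0$. By Jensen's inequality, for all $a$ and $b$, equal or not,
\begin{equation}\label{e:ml}
\Gamma^{-1}Q_aQ_b\le\E[s_as_b]\le\Gamma\,Q_aQ_b,\qquad\Gamma=(\E e^{2Z})^2.
\end{equation}
The lower bound gives Assumption~\ref{a:iso} and the upper bound gives Assumption~\ref{a:ind}. All constants, including those in \eqref{e:far}, are uniform over families of $\xi$ with uniformly bounded exponential moments.

\subsection{Proof of Theorem~\ref{th:priv}}

(a) Let $\tilde m_i$ be supplier $i$'s random markup over his true cost, and fix one of its realizations $m_i$ as a \emph{reference}. There is a constant $K$ with $|\tilde m_i-m_i|\le K\sigma$. The buyer behaves as if she faced the reference profile with shocks
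\[
\eps'=\eps-\sum_i\big(\theta_i+(\tilde m_i-m_i)/\sigma\big).
\]
These are mixed logit, with exponential moments bounded uniformly in $\sigma$. Define $q$ and $D_i$ from $m$ and $\eps'$, and let $s$ be the choice probabilities given $\xi$ and all bids. If all types of supplier $i$ raise their markups on $U$, his expected profit changes at the rate
\begin{equation}\label{e:avg}
\E\Big[s(U)-\frac1\sigma\sum_{a\in U,\ b\notin U}s_as_b\big(\tilde m_i(a)-\tilde m_i(b)\big)\Big].
\end{equation}
In equilibrium this is nonnegative, and it is zero if $U$ excludes the cell where $i$ is unused. It differs from $D_i(U)$ by at most $2K\,\E[s(U)(1-s(U))]\le2Kq(U)q(U^c)$. The reference profile is thus $2K$-stationary, and the proof of Theorem~\ref{th:sel} applies. True expected profits differ from reference profits by at most $K\sigma$.

\medskip\noindent(b) \emph{Step 1: a candidate.}
Let $K=1+\max|\theta_i(a_i)-\theta_i'(a_i)|$, the maximum being over suppliers, plans and pairs of types. Restrict each supplier to pure strategies whose markups lie in $[0,L]$ and differ across types by at most $K\sigma$ on each cell. Apply the Hartman--Stampacchia theorem to the ex ante profits, and call the resulting profile the candidate.

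No markup of the candidate is zero on a cell where the supplier is used, since raising all such markups would be feasible and would have positive derivative. Lowering a cell for all types is thus feasible, so \eqref{e:avg} is nonnegative and the reference profile satisfies \eqref{e:low} with $\eta=2K$. Lemma~\ref{l:basic} bounds the markups independently of $L$ and of $\sigma\le1$. Fix $L$ above this bound. Then \eqref{e:avg} vanishes on every cell where the supplier is used, the reference profile is $2K$-stationary, and the efficient plan has probability $1-O(\sigma)$. We show that for small $\sigma$ each type's bid is an unrestricted best response.

\medskip\noindent\emph{Step 2: one supplier's problem.}
Fix a supplier, number his cells $0,1,\dots,r$, with $0$ the cell where he is unused, and measure markups in units of $\sigma$. Let $\mu^\circ$ be his reference markup. When type $\theta$ uses markup $\mu$, with $\mu_0=0$, put $z=\mu+\theta-\mu^\circ$. At the candidate, $z$ is bounded for every type.

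Let $s_k(z)$ be the probability of cell $k$ given $\xi$ and the rivals' bids. It is proportional to $s_k(0)e^{-z_k}$. By independence, the law of $s(0)$ does not depend on $\theta$. Also $s_k(0)$ lies within a factor $e^Z$ of the ex ante probability of cell $k$, for a random $Z\ge0$ whose exponential moments are bounded uniformly in $\sigma$.

The profit is $R(\mu)=\sum_k\mu_k\E s_k$. With $M=\max_k\mu_k$, we have $\partial R/\partial\mu_k=G_k\,\E s_k$, where
\[
G_k=1-\mu_k+\sum_{l=0}^rw_{kl}\mu_l=1+(M-\mu_k)-\sum_{l=0}^rw_{kl}(M-\mu_l),\qquad w_{kl}=\frac{\E[s_ks_l]}{\E s_k}.
\]
By \eqref{e:ml}, $w_{kl}$ is within a constant factor of $\E s_l$. Suppose $\mu$ maximizes $R$ on a box $[0,L']^r$. Its entries are positive, so $G_k\ge0$ for all $k\ge1$, with equality if $\mu_k<M$. A cell with $\mu_k=M$ gives $\sum_l(M-\mu_l)\E s_l=O(1)$. Using this in the equations for the other cells, we find
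\begin{equation}\label{e:win}
M\,\E s_0=O(1),\qquad M-\mu_k=O(1)\quad(k\ge1),
\end{equation}
uniformly in $\sigma$ and $L'$. The same argument gives \eqref{e:win} for $\mu^\circ$, with ex ante probabilities, because $2K$-stationarity bounds the corresponding $|G_k|$ by $2K$.

\medskip\noindent\emph{Step 3: a supplier used in the efficient plan.}
Let that plan lie in cell $1$, so that $\E s_l(0)=O(\sigma)$ for $l\ne1$. We have $s_l(z)=s_l(0)e^{z_1-z_l}/J$, where $J=\sum_ls_l(0)e^{z_1-z_l}$. On any fixed bounded set of $z$, the number $J$ is bounded away from zero, and both $J-1$ and its derivatives are $O(\sigma e^Z)$. It follows that $w_{kl}=O(\sigma)$ for $l\ne1$, and that $w_{k0}(z)=w_{k0}(0)e^{z_1}(1+O(\sigma))$. In both statements the $O(\sigma)$ terms have first derivatives of order $\sigma$. Writing $G_k=1-(\mu_k-\mu_1)+\sum_{l\ne1}w_{kl}(\mu_l-\mu_1)$ and using \eqref{e:win} for $\mu^\circ$, we obtain
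\begin{equation}\label{e:exp}
G_k=1-(\mu_k-\mu_1)-\beta_ke^{z_1}+\zeta_k(z),\qquad\beta_k=\mu_1^\circ w_{k0}(0)=O(1).
\end{equation}
Here $\zeta_k$ and its first derivatives are $O(\sigma)$, and $\beta_k$ does not depend on the type. By Step 1, a weighted average of $G_1$ over types is zero at the candidate. So $\beta_1$ is bounded away from zero, and hence so are $\mu_1^\circ\E s_0(0)$ and $\sigma\mu_1^\circ$.

We next show that the restriction across types does not bind. A type with the largest $\mu_1$ is free to lower it, so he has $G_1\ge0$ and thus $z_1\le-\log\beta_1+O(\sigma)$. Likewise a type with the smallest $\mu_1$ has $z_1\ge-\log\beta_1-O(\sigma)$. Since $\mu_1=z_1-\theta_1+\mu_1^\circ$, where $\theta_1$ now denotes the cost shock on cell 1, the range of $\mu_1$ is at most $K-1+O(\sigma)<K$. Therefore every type has $G_1=0$ and $z_1=-\log\beta_1+O(\sigma)$. For $k\ge2$, \eqref{e:exp} now reads $G_k=\gamma_k-\mu_k-\theta_1+O(\sigma)$, with $\gamma_k$ independent of the type. The same argument shows that the range of $\mu_k$ is below $K$. So $G_k=0$ for all $k\ge1$ and all types.

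Finally, let $\mu$ be one type's candidate bid. Let $\mu'$ maximize his profit on a large box $[0,L']^r$, and define $M'$ and $z'$ from it. We have $M'\ge R(\mu')\ge R(\mu)\ge\mu_1^\circ-O(1)$. With \eqref{e:win} this gives $z_1'\ge-O(1)$ and $z_k'=z_1'+O(1)$ for $k\ge1$. Hence $s_0(z')$ is at least a constant multiple of $\min(1,s_0(0)e^{z_1'})$. It follows that $M'\,\E s_0(z')$ is at least a constant multiple of $\min(1/\sigma,e^{z_1'})$. For small $\sigma$, \eqref{e:win} then forces $z_1'\le O(1)$.

Thus $z'$ lies in a bounded set that does not depend on $\sigma$ or $L'$. For large $L'$ the maximizer is interior, so $G$ vanishes at both $\mu$ and $\mu'$. Subtracting the two versions of \eqref{e:exp} for $k=1$ gives $|z_1-z_1'|=O(\sigma)|z-z'|$. The other equations then give $|z-z'|=O(\sigma)|z-z'|$. So $\mu'=\mu$ for small $\sigma$. As $L'$ can be arbitrarily large, $\mu$ is a best response.

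\medskip\noindent\emph{Step 4: a supplier not used in the efficient plan.}
Now $\E s_l(0)=O(\sigma)$ for all $l\ge1$, and \eqref{e:win} gives $\mu^\circ=O(1)$. Every $\mu\ge0$ then has $z\ge-O(1)$, and so $\E s_0(z)\ge1/2$ for small $\sigma$. By \eqref{e:win}, the maximizers on all boxes are uniformly bounded. On bounded sets $G_k=1-\mu_k+\zeta_k$, with $\zeta_k$ and its derivatives $O(\sigma)$. Comparing the types with the largest and smallest $\mu_k$, as in Step 3, shows that the range of $\mu_k$ is $O(\sigma)<K$. So $G=0$ at every type's candidate bid. For small $\sigma$, $G$ has only one zero in the bounded set, so this bid is a best response.

The candidate is therefore a Bayes--Nash equilibrium, and its dispersion is at most $2K\sigma$.

\subsection{Proof of Proposition~\ref{p:disp}}

Include any randomization in the signals. Fix a supplier and his signal. Let $m$ be his markup, $M$ its maximum and $\pi\ge0$ his conditional expected profit. For each profile $\omega$ of bids that his rivals may make, let $q^\omega$ and $u^\omega$ be the buyer's choice probabilities and her payoffs before shocks. Let $\ell$ be the largest value of $m$ such that $q^\omega(\{m\ge\ell\})>1/2$ for some $\omega$.

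Take consecutive values $\ell'<\ell''$ of $m$ with $\ell'\ge\ell$, and put $U=\{m\ge\ell''\}$. Then $q^\omega(U^c)\ge1/2$ for every $\omega$. The first-order condition on $U$ and Assumption~\ref{a:iso} give $(\ell''-\ell')\kappa\,\E q^\omega(U)/(2\sigma)\le\E q^\omega(U)$. Hence $M\le\ell+2|A|\sigma/\kappa$.

For some $\omega$, a plan $a$ with $m(a)\ge\ell$ has $q_a^\omega\ge1/(2|A|)$. By \eqref{e:far}, $u_a^\omega\ge\max u^\omega-O(\sigma)$. Since costs and markups are nonnegative, comparison with the zero plan gives $m(a)=O(1)$. Under any other profile $\omega'$, we have $u_a^{\omega'}\ge\max u^{\omega'}-2n\delta-O(\sigma)$.

Put $d=2n\delta+c_7\sigma\log(1/\sigma)$, with $c_7$ a large constant. If $\ell>d$, the supplier can cut his markup on the cell of $a$ by $d$. By \eqref{e:far}, that cell is then chosen with probability at least $1-\sigma$, whatever his rivals bid. So $\pi\ge(1-\sigma)(m(a)-d)\ge\ell-d-O(\sigma)$. If $\ell\le d$, this last bound holds because $\pi\ge0$. In both cases $M-\pi=O(\delta+\sigma\log(1/\sigma))$.

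As in the proof of Theorem~\ref{th:eff}(b), the realized loss is at most $\sum_i(M_i-m_i(\hat a))$. Its expectation is $\sum_i\E[M_i-\pi_i]$, which completes the proof.

\end{document}
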